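\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newenvironment{enumi}{\begin{enumerate}[(i)]}{\end{enumerate}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{hyp}[de]{Hypothesis}
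\newtheorem{notation}[de]{Notation}
\theoremstyle{plain}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theorem}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}

\title{Non-real Klein-Gordon Spectra and Schwinger's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the non-real eigenvalues $\lambda_j$ of the Klein-Gordon equation with an electrostatic potential $V$ in $\R^d$. We prove that $\sum_j|\im\lambda_j|\le C_d\int|\nabla V|^{(d+1)/2}$ in every dimension and for every positive mass, and we determine all exponents for which an inequality of this Lieb-Thirring type holds. In three dimensions the bound is a multiple of the energy of the electric field. Moreover, we prove that in strong fields the same sum is asymptotically equal to Schwinger's vacuum decay rate. This holds for smooth compactly supported potentials under a non-trapping condition. Finally, we verify the condition for all star-shaped wells and discuss several potentials from the physics literature.
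\end{abstract}
\maketitle

\section{Introduction and Main Results}

Strong static electric fields destabilise charged waves. For bosons this phenomenon has two classical descriptions, one in terms of complex eigenvalues and one in terms of a local rate of pair creation.

The first goes back to Schiff, Snyder and Weinberg \cite{SSW}, who found that the Klein-Gordon equation in a deep well has non-real frequencies, and hence exponentially growing solutions. Its mathematical theory rests on indefinite inner products, see Langer, Najman and Tretter \cite{LNT} and Georgescu, G\'erard and H\"afner \cite{GGH}. This theory bounds the number of non-real eigenvalues. R\"osler and Tretter \cite{RT} gave a convergent algorithm for these eigenvalues and proved enclosures in terms of the size of the potential. The growth rates $|\im\lambda|$ which they compute for the Sauter potential are much smaller than the radius of their enclosing half-disc, and one would like to know what actually determines them.

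The second description is Schwinger's formula \cite{Schwinger} for the decay rate of the vacuum in a constant field, which Nikishov \cite{Nikishov} related to barrier scattering. Physicists have connected the two pictures in models. Fulling \cite{Fulling} related the complex frequencies to the Klein paradox, and Lv et al.\ \cite{Lv} observed numerically that they govern the growth of the particle number. For the related black hole laser, Coutant and Parentani \cite{CP} compared the complex modes of a one-dimensional cavity with pair creation at its ends. On the rigorous side, Gravejat, Lewin and S\'er\'e \cite{GLS} justified the locally constant field approximation for the Dirac vacuum in purely magnetic fields, where no instability occurs.

To our knowledge, there has been neither a bound of the correct order nor an asymptotic formula for the sum of the growth rates. In this article we prove both. The two results are related in the same way as the Lieb-Thirring inequality \cite{LT} and Weyl's law for Schr\"odinger operators. Unlike the known Lieb-Thirring inequalities for complex potentials, e.g.\ \cite{FLLS}, ours involves only the \emph{gradient} of the potential. The next two subsections contain the statements.

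\subsection{The Klein-Gordon equation}

Let $m>0$ and $H_0:=-\Delta+m^2$ in $L^2(\R^d)$. The function $\e^{-\I\lambda t}u(x)$ solves $(\I\partial_t-V)^2U=H_0U$ if and only if $T_V(\lambda)u=0$, where
\[
T_V(\lambda):=H_0-(V-\lambda)^2:\ H^1(\R^d)\to H^{-1}(\R^d),\qquad\lambda\in\C.
\]

\begin{hyp}\label{hyp:1}
$V$ is real-valued and $VH_0^{-1/2}$ is a compact operator in $L^2(\R^d)$.
\end{hyp}

Under this assumption the non-real spectrum of $T_V$ consists of finitely many pairs of complex conjugate eigenvalues. We list them as $\lambda_j=\lambda_j(V,m)$, according to algebraic multiplicity.

\begin{theorem}[Lieb-Thirring inequality for the growth rates]\label{th:LT}
Let $d\in\N$, $\gamma>0$ and $1\le p<\infty$. There exists $C=C(d,\gamma,p)$ such that
\begin{equation}\label{eq:LT}
\sum_j|\im\lambda_j(V,m)|^\gamma\le C\,m^{d+\gamma-2p}\int_{\R^d}|\nabla V|^p\,dx
\end{equation}
for all $m>0$ and all $V$ satisfying Hypothesis {\rm\ref{hyp:1}} with $\nabla V\in L^p$, if and only if $\gamma\ge1$ and $2p\ge d+\gamma$. In particular,
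\begin{equation}\label{eq:LT1}
\sum_j|\im\lambda_j(V,m)|\le C_d\int_{\R^d}|\nabla V|^{\frac{d+1}2}\,dx .
\end{equation}
\end{theorem}

For the potentials $gV$ with $V\in C_c^\infty(\R^d)$ and $g\to\infty$, the enclosure $|\lambda_j|\le g\|V\|_\infty$ from \cite[Sect.~6.2]{RT} and the count from \cite{LNT} bound the sum in \eqref{eq:LT1} by $O(g^{d+1})$. Theorem \ref{th:LT} gives $O(g^{(d+1)/2})$. Our second result shows that this is the true order and identifies the coefficient.

\subsection{Schwinger's formula}

For a charged scalar field of squared mass $\mu\ge0$ in a constant electric field of strength $F>0$, Schwinger's decay rate per unit volume is
\begin{equation}\label{eq:w}
\begin{aligned}
w_\mu(F)&:=\frac{F}{(2\pi)^d}\int_{\R^{d-1}}\log\Big(1+\e^{-\pi(\mu+|k|^2)/F}\Big)dk\\
&\phantom{:}=\frac{F^{\frac{d+1}2}}{(2\pi)^d}\sum_{n=1}^\infty\frac{(-1)^{n+1}}{n^{\frac{d+1}2}}\,\e^{-n\pi\mu/F}.
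\end{aligned}
\end{equation}
For $d=1$ the integral means evaluation at $k=0$, and we set $w_\mu(0):=0$. We shall assume that, of a classical massless pair created at rest, the partner repelled by the potential escapes.

\begin{hyp}\label{hyp:2}
$V\in C_c^\infty(\R^d)$ is real-valued and almost every $y$ with $V(y)\ne0$ and $\nabla V(y)\neq0$ is \emph{escaping}. By this we mean that the system
\begin{equation}\label{eq:orbit}
\dot X=\Xi/|\Xi|,\qquad\dot\Xi=-\sgn(V(y))\,\nabla V(X)
\end{equation}
has a solution on $(0,\infty)$ with $\Xi(s)\ne0$ for all $s$, with $(X,\Xi)\to(y,0)$ as $s\searrow0$, and with $|X(s)|\to\infty$ as $s\to\infty$.
\end{hyp}

The escape condition holds whenever $x\cdot\nabla V(x)$ does not change sign, see Section \ref{sec:star}.

\begin{theorem}[Schwinger's formula for the non-real spectrum]\label{th:S}
Let $V$ satisfy Hypothesis {\rm\ref{hyp:2}}, and let $m=m(g)>0$ satisfy $m^2/g\to\mu\in[0,\infty)$ as $g\to\infty$. Then, for every $\varphi\in C(\R)$, the eigenvalues $\lambda_j=\lambda_j(gV,m)$ satisfy
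\[
\lim_{g\to\infty}g^{-\frac{d+1}2}\sum_j|\im\lambda_j|\;\varphi\Big(\frac{\re\lambda_j}g\Big)=\int_{\R^d}w_\mu(|\nabla V(x)|)\,\varphi(V(x))\,dx .
\]
\end{theorem}

\begin{remark}
\begin{enumi}
\item For fixed mass we have $\mu=0$, and $\varphi=1$ gives
\[
\sum_j|\im\lambda_j|\sim\frac{g\log2}{2\pi}\int_\R|V'|\,dx\quad(d=1),\qquad
\sum_j|\im\lambda_j|\sim\frac{g^2}{96\pi}\int_{\R^3}|\nabla V|^2dx\quad(d=3).
\]
After rescaling, the case $\mu>0$ describes a slowly varying field of fixed strength, and there the whole series \eqref{eq:w} appears.
\item For $d=1$ the formula can be guessed from a WKB calculation for each mode. For $d\ge2$ the motion inside the well may be chaotic, and the proof does not describe individual eigenvalues.
\item We do not obtain the best constant in \eqref{eq:LT} or a rate of convergence in Theorem \ref{th:S}. We also do not decide whether the escape condition or the compact support can be dispensed with in Theorem \ref{th:S}.
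\end{enumi}
\end{remark}

Both proofs study the trace of the generator on the span of the growing modes. In Section \ref{sec:LT} we build a scalar product on this space from local approximations of $\sgn(\I\partial_t-V(x))$, and show that its time derivative is a sum of local trace class terms. In Sections \ref{sec:strong} and \ref{sec:local} we magnify the space near a point. The limit consists of the solutions in a constant field for which the escaping species is absent in the past, and there the trace can be computed. Section \ref{sec:proofs} completes the proofs and Section \ref{sec:ex} contains examples.

\section{Preliminaries}

Scalar products are antilinear in the first argument. We write $D:=-\I\nabla$, $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$, $\fS^p$ for the Schatten classes, $\cS$ for the Schwartz space and $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices.

\subsection{The linearisation}\label{sec:lin}

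Let $\omega:=(H_0+1)^{1/2}$, and let $\cK^s$ be the space of pairs $\psi=(u,v)$ with
\[
\|\psi\|_s^2:=\|\omega^{s+\frac12}u\|^2+\|\omega^{s-\frac12}v\|^2<\infty .
\]
We use the linearisation of $T_V$ and the charge form
\[
\HH_V:=\begin{pmatrix}V&1\\H_0&V\end{pmatrix}:\cK^{\frac12}\to\cK^{-\frac12},\qquad q(\psi,\psi'):=\langle u,v'\rangle+\langle v,u'\rangle .
\]
The form $q$ puts $\cK^s$ and $\cK^{-s}$ in duality and $\HH_V$ is $q$-symmetric. The operator $\HH_V-\lambda$ is invertible if and only if $T_V(\lambda)$ is, and the multiplicities of the $\lambda_j$ are the dimensions of the root subspaces of $\HH_V$.

We recall the following consequences of Hypothesis \ref{hyp:1}, see \cite{LNT,GGH}. The spectrum in $(-m,m)$ is discrete, so we can choose $c_0\in(-m,m)$ with $T_V(c_0)$ invertible. The energy form $[\psi,\psi']:=q(\psi,(\HH_V-c_0)\psi')$ satisfies
\[
[\psi,\psi]=\|v+(V-c_0)u\|^2+\langle u,T_V(c_0)u\rangle .
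\]
It makes $\cK^{1/2}$ a Pontryagin space in which $\HH_V$, on its maximal domain, is self-adjoint. The negative index $\kappa$ is the number of negative eigenvalues of $T_V(c_0)$. By Pontryagin's theorem \cite{Pontryagin}, $\HH_V$ has a $\kappa$-dimensional non-positive invariant subspace $\cN$ on which its spectrum lies in $\{\im z\ge0\}$. Since no non-positive subspace has larger dimension,
\begin{equation}\label{eq:pontryagin}
\psi\in\cK^{\frac12},\quad q(\psi,\cN)=\{0\}\quad\implies\quad[\psi,\psi]\ge0 .
\end{equation}

\begin{notation}
For $J\subset\R$ let $\cU(J)$ be the span of the root vectors belonging to eigenvalues with $\im\lambda>0$ and $\re\lambda\in J$. The restriction of $\HH_V$ to the space $\cU(J)$ under consideration is denoted by $\Lambda$.
\end{notation}

Both $q$ and $[\cdot,\cdot]$ vanish on $\cU(J)$. Hence
\begin{equation}\label{eq:U}
\dim\cU(J)\le\kappa,\qquad\text{and clearly}\quad\sum_{\re\lambda_j\in J}|\im\lambda_j|=2\im\tr\Lambda .
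\end{equation}
Moreover, $\inf V\le\re\lambda_j\le\sup V$, see \cite[Sect.~6.2]{RT}.

If $V\in C_b^\infty(\R^d)$, i.e.\ $V$ is bounded with all its derivatives, then $\HH_V$ is a bounded perturbation of the free operator in every $\cK^s$. It generates a group $\e^{-\I t\HH_V}$ which preserves $q$, and all root vectors belong to $\bigcap_s\cK^s$. By the Dyson series, the solution at $(t,x)$ depends only on the data and the potential near $\overline{B_{|t|}(x)}$.

\subsection{A resolvent bound in a thin strip}

For points $z_1,\dots,z_n$ with $|\im z_i|\le\eta$ let
\[
\beta(z):=\prod_{i=1}^n\tanh^2\frac{\pi(z-z_i)}{12\eta},\qquad\rho(z):=\min_i|\re(z-z_i)| .
\]
If $|\im\zeta|\le\pi/4$, then $|\tanh\zeta|\le1$ and $|1-\tanh^2\zeta|\le4\e^{-2|\re\zeta|}$. Thus
\begin{equation}\label{eq:blaschke}
|\beta(z)|\le1,\qquad|1-\beta(z)|\le4n\,\e^{-\rho(z)/(2\eta)}\qquad\text{for }|\im z|\le2\eta .
\end{equation}
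The next lemma is a matrix version of the semiclassical maximum principle of \cite{TZ}.

\begin{lemma}\label{lem:strip}
Let $\Lambda$ be an operator in an $n$-dimensional Hilbert space with eigenvalues $z_1,\dots,z_n$ and $\|\im\Lambda\|\le\eta$. If $|\im z|\ge2\eta$ or $\rho(z)\ge2\eta\log(8n)$, then
$\|(\Lambda-z)^{-1}\|\le6/(\eta+|\im z|)$.
\end{lemma}
\begin{proof}
For $|\im z|\ge2\eta$ use $\|(\Lambda-z)^{-1}\|\le(|\im z|-\eta)^{-1}$. The function $\beta(z)(\Lambda-z)^{-1}$ is holomorphic and bounded in $|\im z|\le2\eta$, so its norm is at most $1/\eta$ there by the maximum principle. If $\rho(z)\ge2\eta\log(8n)$, then $|\beta(z)|\ge\frac12$ by \eqref{eq:blaschke}.
\end{proof}

\section{Bounds on the non-real eigenvalues}\label{sec:LT}

In this section all constants are independent of the mass and of the potential.

\subsection{Small potentials}

Let $\cG$ be the space of functions $\varphi(z)=\int a(t)\e^{-\I tz}dt$ with $a\in C^\infty(\R)$ supported in $[-2,2]$. A subset of $\cG$ is called bounded if the functions $a$ are bounded in every $C^k$. Fix an even real $\theta\in C_c^\infty(-1,1)$ with $\theta=1$ near $0$, and set
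\[
f(z):=\frac1\pi\int_\R\theta(t)\frac{\sin(tz)}t\,dt .
\]
On the real line $f-\sgn$ decays rapidly. For $\frac12\le s\le2$ and $b$ in a bounded subset of $\R$, the functions
\begin{equation}\label{eq:fdiff}
f(sz+b)-f(z)=\frac\I\pi\int_\R\frac{\theta(t/s)\e^{-\I tb/s}-\theta(t)}t\,\e^{-\I tz}dt
\end{equation}
form a bounded subset of $\cG$. We define $\varphi(\HH)$ and $f(\HH)$ by inserting the group $\e^{-\I t\HH}$ into these integrals; for $f$ this is done first on $\cK^1$.

\begin{lemma}\label{lem:small}
There is $h\in\cG$ with the following properties. Let $W\in C_b^\infty(\R^d)$ be real with $\|Wu\|\le\frac12\|\omega u\|$ for all $u\in H^1$, and let $\HH:=\HH_W$. Then, with operator norms taken in $\cK^0$:
\begin{enumi}
\item $\|f(\HH)\|+\|h(\HH)\|\le C$ and $\re q(\psi,f(\HH)\psi)+\|h(\HH)\psi\|_0^2\ge c\|\psi\|_0^2$, where $c>0$;
\item $\|[\HH,\chi]\|+\|[f(\HH),\chi]\|+\|[h(\HH),\chi]\|\le C(\|\nabla\chi\|_\infty+\|\Delta\chi\|_\infty)$ for $\chi\in C_c^\infty(\R^d)$;
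\item $\|\chi\varphi(\HH)\|_{\fS^1}\le C_N(1+m)^{-N}$ for all $N$, uniformly for $\chi$ and $\varphi$ in bounded subsets of $C_c^\infty(\R^d)$ and $\cG$.
\end{enumi}
\end{lemma}
\begin{proof}
(i) We compare with an operator of positive energy, which is treated as in \cite{Veselic}. Let $\Pi(u,v):=(0,u)$ and $\widetilde\HH:=\HH+\Pi$. Then
\[
q(\psi,\widetilde\HH\psi)=\|\omega u\|^2+\|v\|^2+2\re\langle Wu,v\rangle
\]
lies between $\frac12\|\psi\|_{1/2}^2$ and $\frac32\|\psi\|_{1/2}^2$. Hence $\widetilde\HH:\cK^{1/2}\to\cK^{-1/2}$ is an isomorphism, and it is self-adjoint in $\cK^{-1/2}$ for the equivalent scalar product $q(\cdot,\widetilde\HH^{-1}\cdot)$. By interpolation, the norm of $|\widetilde\HH|^{s+1/2}\psi$ in this space is equivalent to $\|\psi\|_s$ for $|s|\le\frac12$. So $\e^{-\I t\widetilde\HH}$ and $\sgn\widetilde\HH$ are uniformly bounded in these spaces, and $q(\psi,\sgn(\widetilde\HH)\psi)\ge c\|\psi\|_0^2$.

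Since $\Pi:\cK^{-1/2}\to\cK^{1/2}$ is a contraction, Duhamel's formula gives
\begin{equation}\label{eq:group}
\|\e^{-\I t\HH}\|_{\cK^s\to\cK^s}\le C,\qquad\|\e^{-\I t\HH}-\e^{-\I t\widetilde\HH}\|_{\cK^{-1/2}\to\cK^{1/2}}\le C|t|
\end{equation}
for $|t|\le2$ and $|s|\le\frac12$. Thus $f(\HH)-f(\widetilde\HH)$ is bounded from $\cK^{-1/2}$ to $\cK^{1/2}$. By the spectral theorem, so is $f(\widetilde\HH)-\sgn\widetilde\HH$. It follows that $\|f(\HH)\|\le C$ and
\[
\re q(\psi,f(\HH)\psi)\ge c\|\psi\|_0^2-C\|\psi\|_{-1/2}^2 .
\]
Interpolation also yields $\|(1-\e^{-\I t\HH})\psi\|_{-1/2}\le C|t|^{1/2}\|\psi\|_0$. If $h_0\in\cG$ comes from a probability density $a$ supported in $[-\eps,\eps]$, we obtain
\[
\|\psi\|_{-1/2}\le\|h_0(\HH)\psi\|_0+C\eps^{\frac12}\|\psi\|_0 .
\]
Now fix a small $\eps$ and let $h$ be a large multiple of $h_0$.

(ii) We have $[\HH,\chi](u,v)=(0,[-\Delta,\chi]u)$. The bound for this operator is clear in $\cK^{1/2}$, and follows in $\cK^0$ by duality and interpolation. The other two bounds follow from $\|[\e^{-\I t\HH},\chi]\|\le C|t|\,\|[\HH,\chi]\|$.

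(iii) We use the inequality $\|a(x)b(D)\|_{\fS^n}\le\|a\|_{L^n}\|b\|_{L^n}$ for $n\ge2$ \cite[Thm.~4.1]{Simon}, and the boundedness of $\omega\chi\omega^{-1}$. They show that $\omega^{-1/2}\chi\in\fS^{2d+2}$ and
\[
|\omega^{\frac12}\chi\omega^{-1}|^2=(\omega^{-1}\overline\chi)(\omega\chi\omega^{-1})\in\fS^{d+1},
\]
uniformly in $m$. So $\chi:\cK^{1/2}\to\cK^0$ is bounded in $\fS^{2d+2}$, and $\|\chi\widetilde\HH^{-1}\|_{\fS^{2d+2}}\le C$. Also $\|\chi\widetilde\HH^{-1}\|\le C(1+m)^{-1}$, because $\omega\ge(1+m^2)^{1/2}$.

Choose cutoffs with $\chi_1=1$ near $\supp\chi$ and $\chi_2=1$ near $\supp\chi_1$, and let $\varphi_1(z):=z\varphi(z)$, which is again in $\cG$. Then
\[
\chi\varphi(\HH)=\chi\widetilde\HH^{-1}\Big(\chi_1\varphi_1(\HH)+\big(\chi_1\Pi+[\HH,\chi_1]\big)\chi_2\varphi(\HH)\Big).
\]
The claim follows by iterating this identity $2d+2+N$ times and using \eqref{eq:group}, (ii) and H\"older's inequality.
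\end{proof}

\subsection{The local length scale}

Let $V\in C_b^\infty(\R^d)$ satisfy Hypothesis \ref{hyp:1}, with $0\ne\nabla V\in L^p$ and $\alpha:=2p-d\ge1$. In the spirit of Shen's auxiliary function \cite{Shen}, define $R(x)>0$ as the unique solution of
\begin{equation}\label{eq:R}
R(x)^\alpha\int_{B_{R(x)}(x)}|\nabla V|^p=\eps_0 ,
\end{equation}
and let $\bar V(x)$ be the mean of $V$ over $B_{R(x)}(x)$.

\begin{lemma}\label{lem:R}
If $\eps_0=\eps_0(d,p)$ is small enough, then the following hold.
\begin{enumi}
\item $\inf R>0$, $|R(x)-R(y)|\le|x-y|$ and $\int R^{-\alpha-d}dx\le C\int|\nabla V|^pdx$.
\item $\|(V-\bar V(x))u\|^2_{L^2(B_{R(x)}(x))}\le\frac14\big(\|\nabla u\|^2+R(x)^{-2}\|u\|^2\big)$ for $u\in H^1(\R^d)$.
\item $|\bar V(x)-\bar V(y)|\le C/R(x)$ if $|x-y|\le R(x)/2$.
\end{enumi}
\end{lemma}
\begin{proof}
(i) The lower bound follows from $\nabla V\in L^p$. If $R(y)>R(x)+|x-y|$, the ball at $y$ contains the ball at $x$, which contradicts \eqref{eq:R}.

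Next, go through the ranges $2^n\le R(y)<2^{n+1}$ in increasing order. In each range choose a maximal family of balls $B_{R(y)}(y)$ disjoint from each other and from those already chosen. Call the chosen balls $B_{R_i}(y_i)$. Every $B_{R(x)}(x)$ meets one of them with $R_i<2R(x)$, so that $R_i+|x-y_i|\le5R(x)$. Hence
\[
\int R^{-\alpha-d}dx\le C\sum_i\int\frac{dx}{(R_i+|x-y_i|)^{\alpha+d}}\le C\sum_iR_i^{-\alpha}\le\frac C{\eps_0}\int|\nabla V|^pdx .
\]

(ii), (iii) With $R=R(x)$, the function $W(y):=R\,(V(x+Ry)-\bar V(x))$ has mean zero on $B_1(0)$, and $\int_{B_1(0)}|\nabla W|^p=\eps_0$. Since $p\ge\frac{d+1}2$, the Poincar\'e-Sobolev inequality gives $\|W\|_{L^{d+1}(B_1(0))}\le C\eps_0^{1/p}$. Now (ii) follows from $\|Wu\|_{L^2}\le C\|W\|_{L^{d+1}}\|u\|_{H^1}$ and scaling. For (iii), compare both means with the mean over $B_{R(x)/2}(y)$, which lies in both balls.
\end{proof}

\subsection{An almost conserved scalar product}

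\begin{prop}\label{prop:G}
Let $V$ be as above and $J\subset\R$. There is a scalar product on $\cU(J)$ for which $\|\im\Lambda\|\le C\sup R^{-1}$ and
\begin{align}
\tr|\im\Lambda|^\gamma&\le Cm^{\gamma-\alpha}\int R^{-\alpha-d}dx,\qquad1\le\gamma\le\alpha,\label{eq:G1}\\
\tr|\im\Lambda|&\le C\int R(x)^{-1-d}\min\Big\{1,\frac{\|(\Lambda-\bar V(x))^{-1}\|}{R(x)}\Big\}dx .\label{eq:G2}
\end{align}
\end{prop}
\begin{proof}
\underline{Step 1: Localisation.}
Let $r:=R/100$ and choose a maximal family of disjoint balls $B_{r_k/3}(x_k)$, where $r_k:=r(x_k)$. By Lemma \ref{lem:R} the balls $B_{r_k}(x_k)$ cover $\R^d$. Call $j$ and $k$ neighbours if $B_{10r_j}(x_j)$ meets $B_{10r_k}(x_k)$, and put $\bar V_k:=\bar V(x_k)$. Every index has at most $C$ neighbours, and neighbours satisfy
\begin{equation}\label{eq:neighbours}
\tfrac12\le r_k/r_j\le2,\qquad r_k|\bar V_k-\bar V_j|\le C .
\end{equation}
Choose cutoffs $\chi_k,\chi_k',\tilde\chi_k$ with values in $[0,1]$ and with derivatives of order $n$ bounded by $C_nr_k^{-n}$. We require that they are supported in the balls about $x_k$ of radii $2r_k$, $4r_k$, $8r_k$, respectively, and that
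\[
\textstyle\sum_k\chi_k^2=1,\qquad\chi_k'=1\text{ on }B_{3r_k}(x_k),\qquad\tilde\chi_k=1\text{ on }B_{7r_k}(x_k).
\]

Let $\ell_k:=\delta r_k$, where $\delta\in(0,1]$ is fixed below. Let $\|\cdot\|_{(k)}$ be the norm $\|\cdot\|_0$ with $\omega$ replaced by $(H_0+\ell_k^{-2})^{1/2}$, and set $\HH_k:=\ell_k\HH_{\tilde\chi_k(V-\bar V_k)}$. The map
\[
(u,v)\mapsto\big(\ell_k^{\frac{d-1}2}u,\ \ell_k^{\frac{d+1}2}v\big)(x_k+\ell_k\,\cdot\,)
\]
preserves $q$. It turns $\|\cdot\|_{(k)}$ into the norm $\|\cdot\|_0$ for the mass $m\ell_k$. By Lemma \ref{lem:R} (ii), it turns $\HH_k$ into an operator with this mass to which Lemma \ref{lem:small} applies.

For $\varphi\in\cG\cup\{f\}$ write $\varphi_k:=\varphi(\ell_k(\Lambda-\bar V_k))$. Finite speed of propagation gives
\begin{equation}\label{eq:finitespeed}
\chi_k'\varphi_k\psi=\chi_k'\varphi(\HH_k)\tilde\chi_k\psi,\qquad\psi\in\cU(J).
\end{equation}

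\underline{Step 2: Positivity.}
On $\cU(J)$ define the quadratic form
\[
G(\psi):=\sum_k\Big(\re q(\chi_k\psi,\chi_kf_k\psi)+\|\chi_kh_k\psi\|_{(k)}^2\Big).
\]
The norms belonging to neighbours are uniformly equivalent, and $\tilde\chi_k\psi=\sum_j\tilde\chi_k\chi_j^2\psi$. Therefore
$\sum_k\|\tilde\chi_k\psi\|_{(k)}^2\le C\sum_k\|\chi_k\psi\|_{(k)}^2$, with $C$ independent of $\delta$. These sums are finite because $\psi\in H^1\times L^2$ and $\inf\ell_k>0$. By \eqref{eq:finitespeed} and Lemma \ref{lem:small}, they dominate the series for $G$ and the series below.

After rescaling, the gradient and the Laplacian of $\chi_k$ are $O(\delta)$. Hence \eqref{eq:finitespeed} and Lemma \ref{lem:small} (i), (ii) give, for a small $\delta$ which we now fix,
\begin{equation}\label{eq:coercive}
G(\psi)\ge\sum_k\Big(c\|\chi_k\psi\|_{(k)}^2-C\delta\|\tilde\chi_k\psi\|_{(k)}^2\Big)\ge c'\sum_k\|\tilde\chi_k\psi\|_{(k)}^2 .
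\end{equation}
We equip $\cU(J)$ with the scalar product defined by $G$.

\underline{Step 3: The time derivative.}
The quadratic form of $2\im\Lambda$ is $\dot G(\psi):=\frac d{dt}G(\e^{-\I t\Lambda}\psi)|_{t=0}$. Since $f_k$ and $h_k$ commute with $\Lambda$ and $\HH_V$ is $q$-symmetric,
\[
\dot G(\psi)=\re\sum_kq\big(\psi,\I[\HH_V,\chi_k^2]f_k\psi\big)+2\im\sum_k\big\langle\chi_kh_k\psi,\chi_k(\Lambda-\bar V_k)h_k\psi\big\rangle_{(k)} .
\]
Because $\sum_k[\HH_V,\chi_k^2]=0$, the first sum equals
\[
\sum_{j,k}q\big(\chi_j^2\psi,\I[\HH_V,\chi_k^2]\,\chi_j'(f_k-f_j)\psi\big).
\]
Only neighbours contribute. For them $[\HH_V,\chi_k^2]$ has norm at most $C/\ell_j$ with respect to $\|\cdot\|_{(j)}$. Moreover, by \eqref{eq:fdiff} and \eqref{eq:neighbours}, $f_k-f_j=\varphi_j$ with $\varphi$ in a fixed bounded subset of $\cG$. In the second sum $\ell_k(\Lambda-\bar V_k)h_k=\varphi_k$ with $\varphi(z)=zh(z)$. Using \eqref{eq:finitespeed}, we arrive at
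\begin{equation}\label{eq:Gdot}
\dot G(\psi)=\re\sum_j\ell_j^{-1}\langle\tilde\chi_j\psi,S_j\tilde\chi_j\psi\rangle_{(j)} .
\end{equation}
Here $S_j$ is a sum of at most $C$ terms $X\chi_j'\varphi(\HH_j)$, with $\|X\|\le C$ and $\varphi$ in a fixed bounded subset of $\cG$. By Lemma \ref{lem:small} (iii), $\|S_j\|_{\fS^1}\le C_N(1+m\ell_j)^{-N}$.

\underline{Step 4: Schatten norms.}
By \eqref{eq:coercive} the map $Z:\psi\mapsto(\tilde\chi_j\psi)_j$ has norm at most $C$, and \eqref{eq:Gdot} says that $2\im\Lambda=\re\big(Z^*(\bigoplus_j\ell_j^{-1}S_j)Z\big)$. This gives the bound on $\|\im\Lambda\|$, as well as
\[
\tr|\im\Lambda|^\gamma\le C\sum_j\ell_j^{-\gamma}(1+m\ell_j)^{\gamma-\alpha}\le Cm^{\gamma-\alpha}\sum_j\ell_j^{-\alpha}\le Cm^{\gamma-\alpha}\int R^{-\alpha-d}dx .
\]
To prove \eqref{eq:G2}, let $x\in B_{r_j/3}(x_j)$ and write
\[
\varphi_j=\tilde\varphi_j\,\ell_j^{-1}(\Lambda-\bar V(x))^{-1},\qquad\tilde\varphi(z):=\big(z+\ell_j(\bar V_j-\bar V(x))\big)\varphi(z).
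\]
The functions $\tilde\varphi$ again form a bounded subset of $\cG$. So the $j$-th term of \eqref{eq:Gdot} has trace norm at most $C\ell_j^{-1}\min\{1,\ell_j^{-1}\|(\Lambda-\bar V(x))^{-1}\|\}$. Average over $x\in B_{r_j/3}(x_j)$ and sum over $j$.
\end{proof}

\section{Estimates in strong fields}\label{sec:strong}

\subsection{Preparations}

In Sections \ref{sec:strong} and \ref{sec:local} we make the assumptions of Theorem \ref{th:S} and put $L:=g^{1/2}$. Constants may depend on $V$ but not on $L$, which is large. By a dilation, the numbers $\lambda_j':=\lambda_j(gV,m)/L$ are the non-real eigenvalues for the potential and squared mass
\[
V_L(x):=LV(x/L),\qquad\mu_L:=m^2/g\to\mu .
\]
In these two sections $\HH:=\HH_{V_L}$, $H_0$, $\omega$ and $\cU(J)$ refer to the rescaled problem. Since $T_{V_L}(c_0)\ge-\Delta-CL^2\mathbf 1_{[-CL,CL]^d}$, Neumann bracketing gives
\begin{equation}\label{eq:kappa}
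\kappa\le CL^{2d}.
\end{equation}
We have to find the limit of the measures
\[
\Sigma_L(J):=L^{-d}\sum_{\re\lambda_j'\in LJ}|\im\lambda_j'|=g^{-\frac{d+1}2}\sum_{\re\lambda_j\in gJ}|\im\lambda_j| .
\]
The first lemma will take care of the critical values of $V$.

\begin{lemma}\label{lem:rest}
For closed $J\subset\R$ we have $\limsup_{L\to\infty}\Sigma_L(J)\le C_d\int_{V^{-1}(J)}|\nabla V|^{\frac{d+1}2}dy$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:U} and \eqref{eq:G2} to $V_L$ and $\cU(LJ)$ with $p=\frac{d+1}2$, and substitute $x=Ly$. From \eqref{eq:R} we get
\[
R(Ly)\ge\max\{c,L\dist(y,\supp V)\},\qquad R(Ly)^{-1-d}\to\eps_0^{-1}|B_1(0)|\,|\nabla V(y)|^p .
\]
In particular, $\|\im\Lambda\|\le C$. Let $\nabla V(y)\ne0$ and $V(y)\notin J$. Then the mean in \eqref{eq:G2} is $\bar V_L(Ly)=LV(y)+O(1)$. We average the resolvent over a circle of radius $\eps L$ about this point, with $\eps$ small. Lemma \ref{lem:strip} and \eqref{eq:kappa} give $\|(\Lambda-\bar V_L(Ly))^{-1}\|=O(L^{-1}\log L)$. The claim follows by dominated convergence.
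\end{proof}

From now until the end of Section \ref{sec:local}, we fix a compact interval $I\subset(0,\infty)$ which contains no critical value of $V$, and we set $\cU:=\cU(LI)$.

\subsection{Block diagonalisation}

Let $\Psi^k$ be the class of families of Weyl operators $a_L^w(x/L,D)$ whose scalar or matrix symbols satisfy $|\partial_y^\alpha\partial_\xi^\beta a_L(y,\xi)|\le C_{\alpha\beta}\langle\xi\rangle^{k-|\beta|}$ and converge in these seminorms as $L\to\infty$. The limit symbol is denoted by $a_y(\xi)$. This is the semiclassical calculus with parameter $1/L$, see \cite[Ch.~9]{Zworski}. We use the following standard facts.
\begin{enumi}
\item The symbol of a product is the product of the symbols, up to $1/L$ times a symbol of one order less.
\item $[V_L,a_L^w]\in\Psi^{k-1}$ has symbol $\I\nabla V\cdot\nabla_\xi a_L+O(1/L)$.
\item Between cutoffs $\zeta_L:=\zeta(\cdot/L)$ with separated supports, every operator in $\Psi^k$ is smoothing and $O(L^{-N})$ for all $N$.
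\item A non-negative matrix symbol of order $0$ has quantisation $\ge-C/L$ (sharp G\aa rding inequality, \cite[Thm.~18.6.14]{Hormander}).
\item If $\tau=\tau_{Ly}$ denotes translation by $Ly$, then $\tau^{-1}a_L^w\tau\to a_y(D)$ pointwise on $\cS$, and likewise for the adjoints.
\end{enumi}
The next lemma is a Foldy-Wouthuysen transformation, cf.\ \cite{FV}. Let
\[
U_0(u,v):=2^{-\frac12}\big(\omega^{\frac12}u+\omega^{-\frac12}v,\ \omega^{\frac12}u-\omega^{-\frac12}v\big).
\]

\begin{lemma}\label{lem:FW}
There is $U=U_1U_0$ with $U_1^{\pm1}\in1+\Psi^{-2}$ such that $(\psi_+,\psi_-):=U\psi$ satisfies $q(\psi,\psi)=\|\psi_+\|^2-\|\psi_-\|^2$, and
\[
U\HH U^{-1}=V_L+A+B,\qquad A=\begin{pmatrix}A_+&0\\0&A_-\end{pmatrix},\qquad B=\begin{pmatrix}0&-b^*\\b&0\end{pmatrix},
\]
where $A=A^*\in\omega\sigma_3+\Psi^{-1}$ and $b\in\Psi^{-d-2}$.
\end{lemma}
\begin{proof}
We have $U_0\HH U_0^{-1}\in V_L+\omega\sigma_3+\Psi^{-1}$. By $q$-symmetry the diagonal part is self-adjoint and the off-diagonal part is skew-adjoint. So the claim holds with $b\in\Psi^{-1}$.

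Suppose it holds with $b\in\Psi^{-k}$, $k\ge1$. Write $-\frac12\omega^{-1}b=s_1+\I s_2$ with self-adjoint $s_j\in\Psi^{-k-1}$, and let $S:=s_1\sigma_1+s_2\sigma_2$. Then $B+[S,\omega\sigma_3]\in\Psi^{-k-1}$. As $(\sigma_j\pm\I\sigma_3)^2=0$, each of the four operators $1+\frac12s_j(\sigma_j\pm\I\sigma_3)$ preserves the form $\langle\cdot,\sigma_3\cdot\rangle$ and has inverse $1-\frac12s_j(\sigma_j\pm\I\sigma_3)$. Their product $U'$ lies in $1+S+\Psi^{-2k-2}$. Hence $U'(V_L+A+B)U'^{-1}\in V_L+A+\Psi^{-k-1}$, which is the claim with $k+1$ in place of $k$.
\end{proof}

We now use the uniformly equivalent norm $\|\psi\|:=\|U\psi\|_{L^2}$ on $\cK^0$ and on $\cU$, and we fix $\eta>0$ with $\|B\|\le\eta$ for all $L$. Then $\|\im\Lambda\|\le\eta$. Let $\Gamma(s,s')$ be the boundary of the rectangle $\{\dist(\re z,LI)\le s,\ |\im z|\le s'\}$. By Lemma \ref{lem:strip} and \eqref{eq:kappa}, for fixed $\eps>0$,
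\begin{equation}\label{eq:contour}
\int_{\Gamma(\eps L,\eps L)}\|(\Lambda-z)^{-1}\|\,|dz|\le C\log L,\qquad\text{hence}\quad\|\Lambda\|\le CL\log L .
\end{equation}

\subsection{Localisation, growth and completeness}

\begin{lemma}\label{lem:loc}
Let $k\in\N$ and $Q\in\Psi^{-k}$, and let $\zeta\in C_c^\infty(\R^d)$ be equal to $1$ near $V^{-1}(I)$. Then
$\|(1-\zeta_L)QU\psi\|\le CL^{-k}\log L\,\|\psi\|$ for all $\psi\in\cU$.
\end{lemma}
\begin{proof}
Choose a smooth $\vartheta$ which vanishes near $V^{-1}(I)$ and equals $1$ near $\supp(1-\zeta)$. By fact (iii) it suffices to estimate $\|\vartheta_L\psi\|_{-k}$. For some $\eps>0$ we have $\dist(V,I)\ge3\eps$ on $\supp\vartheta$.

Let $M:=\HH-V_L$. This is a differential operator which maps $\cK^s$ to $\cK^{s-1}$. The vector $\psi_z:=(\Lambda-z)^{-1}\psi$ satisfies $\psi_z=(V_L-z)^{-1}(\psi-M\psi_z)$ near $\supp\vartheta_L$. Iterating $k$ times, we find that $\vartheta_L\psi_z$ differs from $\vartheta_L\big((z-V_L)^{-1}M\big)^k\psi_z$ by a function holomorphic on and inside $\Gamma(\eps L,\eps L)$. On this contour the last expression is $O(L^{-k})\|\psi_z\|$ in $\cK^{-k}$. Now integrate over the contour and use \eqref{eq:contour}.
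\end{proof}

\begin{lemma}\label{lem:growth}
There is $C_1>0$ such that $\|\e^{-\I t\Lambda}\|\le C\e^{C_1|t|/L}$ for all $t\in\R$.
\end{lemma}
\begin{proof}
Let $\zeta$ be as in Lemma \ref{lem:loc}, real and supported in $\{\nabla V\ne0\}$. The symbol $a(y,\xi):=\langle\xi\rangle^{-1}\xi\cdot\nabla V(y)$ has order $0$ and satisfies $\nabla V\cdot\nabla_\xi a\ge|\nabla V|^2\langle\xi\rangle^{-3}$. For fixed $N>0$ let $\Phi_\pm$ be the quantisation of $\e^{\pm Na}$, so that $c\le\Phi_\pm\le C$ for large $L$. If $\phi(t):=U\e^{-\I t\Lambda}\psi$, then
\[
\pm\frac d{dt}\langle\phi,\Phi_\pm\phi\rangle=\pm\big\langle\phi,\big(\I[V_L+A,\Phi_\pm]-\I B\Phi_\pm-\I\Phi_\pm B\big)\phi\big\rangle .
\]
Up to $O(1/L)$ in norm, the operator on the right, including the sign, has a Hermitian symbol bounded above by
\[
\e^{\pm Na}\big(-N|\nabla V|^2+C\big)\langle\xi\rangle^{-3},
\]
where $C$ is independent of $N$. Here we used $d+2\ge3$. Choose $N$ so that this is negative on $\supp\zeta$. Then it is at most $C'(1-\zeta)^2\langle\xi\rangle^{-2}$ everywhere. The sharp G\aa rding inequality and Lemma \ref{lem:loc} give
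\[
\pm\frac d{dt}\langle\phi,\Phi_\pm\phi\rangle\le C\|(1-\zeta_L)\langle D\rangle^{-1}\phi\|^2+\frac CL\|\phi\|^2\le\frac CL\langle\phi,\Phi_\pm\phi\rangle .
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{de}
Since $q$ vanishes on $\cU$, we have $\|\psi_+\|=\|\psi_-\|$ for $\psi\in\cU$. Let $P$ be the orthogonal projection in $L^2(\R^d)$ onto $\{\psi_-:\psi\in\cU\}$. Let $K$ be the partial isometry with $K=KP$ and $K\psi_-=\psi_+$ for $\psi\in\cU$.
\end{de}

The map $\psi\mapsto\psi_-$ conjugates $\Lambda$ to the restriction of $V_L+A_-+bK$ to the range of $P$. As $V_L+A_-$ is self-adjoint, \eqref{eq:U} becomes
\begin{equation}\label{eq:trace}
\Sigma_L(I)=2L^{-d}\im\tr(bK).
\end{equation}
This expression is linear in $K$, so weak limits of $K$ will be sufficient. We first show that the growing modes locally exhaust the second component.

\begin{lemma}\label{lem:complete}
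If $V(y)$ lies in the interior of $I$ and $\tau=\tau_{Ly}$, then $\tau^{-1}P\tau\to1$ strongly.
\end{lemma}
\begin{proof}
Split the space $\cN$ from Section \ref{sec:lin} into the spectral subspaces $\cN_I$ and $\cN'$ belonging to eigenvalues with real part inside and outside $LI$. A Schr\"odinger operator with a real potential in $C_c^\infty$ has no positive eigenvalues \cite[Thm.~XIII.58]{RS}. So for large $L$ the operator $\HH$ has no eigenvalues in $LI$, and $\cN_I\subset\cU$.

Let $\beta$ be the product from \eqref{eq:blaschke}, formed with the complex conjugates of the eigenvalues of $\HH|_{\cN'}$, counted with multiplicity. Put $E:=LV(y)$ and $\varphi(z):=\e^{-(z-E)^2/L}$. For $a\in L^2$ with $Pa=0$ and $\|a\|\le1$ define
\[
\psi:=U^{-1}(0,a),\qquad\phi:=(\varphi\beta)(\HH)\psi\in\cK^1,
\]
using the Cauchy integral over the lines $\im z=\pm2\eta$. The vector $\psi$ is $q$-orthogonal to $\cU$. The $q$-adjoint of $(\varphi\beta)(\HH)$ preserves $\cN_I$ and annihilates $\cN'$. Thus $q(\phi,\cN)=\{0\}$, and \eqref{eq:pontryagin} gives
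\begin{equation}\label{eq:sign}
(E-c_0)\,q(\phi,\phi)+q(\phi,(\HH-E)\phi)\ge0 .
\end{equation}

By \eqref{eq:blaschke} and \eqref{eq:kappa}, the integral of $(1+|z-E|)\,|\varphi(1-\beta)|$ over the two lines is $O(\e^{-cL})$. Hence we may replace $\beta$ by $1$ in $\phi$ and in $(\HH-E)\phi$, with an error $o(1)$. Furthermore,
\[
\varphi(\HH)=\Big(\frac L{4\pi}\Big)^{\frac12}\!\int_\R\e^{-Lt^2/4}\e^{-\I t(\HH-E)}dt,\qquad\|U\e^{-\I t\HH}U^{-1}-\e^{-\I t(V_L+A)}\|\le\e^{\eta|t|}-1 .
\]
It follows that $U\phi=(0,\varphi(V_L+A_-)a)+o(1)$ and, after an integration by parts, that $\|(\HH-E)\phi\|=O(L^{1/2})$. Both estimates are uniform in $a$. Since $E-c_0\ge cL$, \eqref{eq:sign} implies $\|\varphi(V_L+A_-)a\|=o(1)$. Taking adjoints, we get $\|(1-P)\varphi(V_L+A_-)\|\to0$.

Finally, for $\chi\in\cS$ we have $\|(V_L+A_--E)\tau\chi\|=O(1)$. So $\|(1-\varphi(V_L+A_-))\tau\chi\|\to0$ by the spectral theorem, and therefore $\|(1-P)\tau\chi\|\to0$.
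\end{proof}

\section{The local limit}\label{sec:local}

In Sections \ref{sec:const}--\ref{sec:K} we fix an escaping point $y$ with $V(y)$ in the interior of $I$. We write $F:=\nabla V(y)\neq0$, $E:=LV(y)$ and $\tau:=\tau_{Ly}$.

\subsection{Constant fields}\label{sec:const}

Consider the equation with potential $F\cdot x$ and squared mass $\mu$. For a solution $\psi(t)$, the vector $\widehat\psi(t,\xi-tF)$ has the form $(u,\I\dot u)$, where
\begin{equation}\label{eq:weber}
\ddot u+(|\xi-tF|^2+\mu)u=0 .
\end{equation}
Taking limit symbols in $[U,V_L]+U(\HH-V_L)=(A+B)U$, we see that
\begin{equation}\label{eq:n}
n(t):=U_y(\xi-tF)\widehat\psi(t,\xi-tF)\qquad\text{solves}\qquad\I\dot n=(A_y+B_y)(\xi-tF)\,n .
\end{equation}
The matrix $A_y$ is real and diagonal, and $\int|B_y(\xi-tF)|\,dt\le C$ uniformly in $\xi$. Hence the evolution in the constant field is uniformly bounded in $\cK^0$, and the moduli $|n_\pm(t)|$ have limits as $t\to\pm\infty$. Up to a phase, there is exactly one solution with $|n_+|\to0$ and $|n_-|\to1$ as $t\to-\infty$. It satisfies $|n_-|^2-|n_+|^2=1$, and we define
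\[
K_y(\xi):=n_+(0)/n_-(0),\qquad\text{so that}\quad K_y(\xi-tF)=n_+(t)/n_-(t).
\]

\begin{lemma}\label{lem:const}
$2(2\pi)^{-d}\im\int_{\R^d}b_y(\xi)K_y(\xi)\,d\xi=w_\mu(|F|)$.
\end{lemma}
\begin{proof}
Take $\xi=k\perp F$, so that \eqref{eq:weber} is Weber's equation. Let $\Omega:=(|F|^2t^2+|k|^2+\mu)^{1/2}$. The classical connection formula (see \cite[\S12.14]{DLMF}, \cite{Nikishov}) states that a solution which is asymptotic to $(2\Omega)^{-1/2}\e^{\I\int\Omega}$ at $-\infty$ is asymptotic to $(2\Omega)^{-1/2}(c_-\e^{\I\int\Omega}+c_+\e^{-\I\int\Omega})$ at $+\infty$, together with its derivative, where
\[
|c_-|^2-1=|c_+|^2=\e^{-\pi(|k|^2+\mu)/|F|}.
\]
Since $U_1\in1+\Psi^{-2}$, we have $n_\pm=2^{-1/2}(\Omega^{1/2}u\pm\I\Omega^{-1/2}\dot u)+o(1)$ as $|t|\to\infty$. So this is the solution which defines $K_y$, and $|n_-|\to|c_-|$ as $t\to+\infty$. By \eqref{eq:n}, $\frac d{dt}\log|n_-|^2=2\im(b_yK_y)(k-tF)$. Therefore
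\[
2\im\int_\R(b_yK_y)(k-tF)\,dt=\log\big(1+\e^{-\pi(|k|^2+\mu)/|F|}\big).
\]
It remains to integrate over $k$, using $d\xi=|F|\,dt\,dk$.
\end{proof}

\subsection{Absence of incoming waves}

We test $\cU$ against a wave packet which arrives at $Ly$ from infinity. The construction is of Gaussian beam type \cite{Ralston}, but it has to remain accurate while the momentum drops from order $L$ to order $1$.

Let $(X,\Xi)$ be the orbit \eqref{eq:orbit}. For $t<0$ put
\[
x_t:=LX(-t/L),\qquad\xi_t:=-L\,\Xi(-t/L),\qquad\varrho:=|\xi_t|,\qquad\nu:=\xi_t/\varrho .
\]
Then $\dot x_t=\nu$ and $\dot\xi_t=-\nabla V_L(x_t)$. The orbit is eventually a straight line. So we can fix $T>0$ such that, at $t=-TL$,
\begin{equation}\label{eq:incoming}
\nu\cdot(x-x')\le-L\qquad\text{for }|x-x_t|\le L,\quad x'\in\supp V_L .
\end{equation}
As $\Xi(s)/s\to-F$ for $s\searrow0$ and $\Xi$ does not vanish, on $[-TL,-1]$ we have
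\begin{equation}\label{eq:orbitbounds}
c|t|\le\varrho\le C|t|,\qquad|\dot\varrho|\le C,\qquad|\dot\nu|+|\ddot\varrho|+L^{-1}\le C|t|^{-1}.
\end{equation}
Let $D_\perp^2:=|D|^2-(\nu\cdot D)^2$ and $W_2(t,x):=\frac12x\cdot\nabla^2V_L(x_t)x$. For $a_0$ with $\widehat a_0\in C_c^\infty(\R^d)$, let $a$ solve
\begin{equation}\label{eq:transport}
\I\partial_ta=\Big(\frac{D_\perp^2+\mu_L}{2\varrho}+W_2\Big)a,\qquad a(-1)=a_0 .
\end{equation}
With a real function $S$ satisfying $\dot S=-V_L(x_t)$, we define
\[
u(t,x_t+x):=\e^{\I(\xi_t\cdot x+S(t))}\varrho^{-\frac12}a(t,x),\qquad\phi(t):=\big(u,(\I\partial_t-V_L)u\big).
\]

\begin{lemma}\label{lem:beam}
There is a constant $C$, depending on $a_0$, such that
\[
|q(\phi(t),\e^{-\I t\Lambda}\psi)|\le C|t|^{-\frac12}\|\psi\|,\qquad\psi\in\cU,\quad-TL\le t\le-1 .
\]
\end{lemma}
\begin{proof}
\underline{Step 1: The packet spreads slowly.}
The classical flow of the quadratic Hamiltonian in \eqref{eq:transport} satisfies $|\dot x|\le C|\xi|/|t|$ and $|\dot\xi|\le C|x|/L$. For $\eps>0$, the logarithmic derivative of $|\xi|+\eps|x|$ is therefore at most $C\eps/|t|+C/(\eps L)$ in modulus. So the flow has norm at most $C_\eps|t|^{C\eps}$ on $[-TL,-1]$. The unitary propagator of \eqref{eq:transport} transforms the operators $(x,D)$ by this linear flow. Since $\eps$ is arbitrary, every Schwartz seminorm of $a(t)$ is $O(|t|^{1/2})$, uniformly in $L$.

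\underline{Step 2: The packet is an approximate solution.}
Let
\[
W(t,x):=V_L(x_t+x)-V_L(x_t)-\nabla V_L(x_t)\cdot x,\qquad\cD:=\I\partial_t-W .
\]
On the amplitude $\varrho^{-1/2}a$, the operator $\I\partial_t-V_L$ acts as $\varrho+\nu\cdot D+\cD$, and $H_0$ acts as $(\varrho+\nu\cdot D)^2+D_\perp^2+\mu_L$. We have $(\varrho\cD+\cD\varrho)\varrho^{-1/2}a=2\varrho^{1/2}\cD a$. Using \eqref{eq:transport}, we find that $((\I\partial_t-V_L)^2-H_0)u$ has the amplitude
\[
\mathcal R=-2\varrho^{\frac12}(W-W_2)a+\big((\nu\cdot D)\cD+\cD(\nu\cdot D)+\cD^2\big)\varrho^{-\frac12}a .
\]
Now $W=O(\langle x\rangle^2L^{-1})$, while $W-W_2$ and its $t$-derivative are $O(\langle x\rangle^3L^{-2})$. The same bounds hold for all $x$-derivatives. By \eqref{eq:orbitbounds} and \eqref{eq:transport}, each application of $\cD$ in $\mathcal R$ gains a factor $|t|^{-1}$. So Step 1 shows that $\mathcal R=O(|t|^{-1})$ in $\cS$. Peetre's inequality gives $\|\e^{\I\xi_t\cdot x}\mathcal R\|_{H^{-1/2}}\le C\varrho^{-1/2}\|\mathcal R\|_{H^{1/2}}$, and hence
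\begin{equation}\label{eq:residual}
\|(\I\partial_t-\HH)\phi(t)\|_0\le C|t|^{-\frac32}.
\end{equation}
By Lemma \ref{lem:growth}, the derivative of $q(\phi(t),\e^{-\I t\Lambda}\psi)$ is $O(|t|^{-3/2})\|\psi\|$ on $[-TL,-1]$. By the same lemma, it remains to show that $q(\phi(-TL),\psi)=O(L^{-N})\|\psi\|$ for all $\psi\in\cU$ and all $N$.

\underline{Step 3: Growing modes are outgoing.}
Let $\pi_1\psi$ denote the first entry of the pair $\psi$. On $\cU$ we have
\[
Y:=H_0\pi_1-\pi_1\Lambda^2=V_L^2\pi_1-2V_L\pi_1\Lambda ,
\]
and $Y(z-\Lambda)^{-1}=(H_0-z^2)\pi_1(z-\Lambda)^{-1}+\pi_1(z+\Lambda)$. Integrating around $\sigma(\Lambda)$ in the upper half-plane, we obtain
\begin{equation}\label{eq:outgoing}
\pi_1\psi=\frac1{2\pi\I}\oint(H_0-z^2)^{-1}Y(z-\Lambda)^{-1}\psi\,dz .
\end{equation}
The functions in the range of $Y$ are supported in $\supp V_L$. With $k:=(z^2-\mu_L)^{1/2}$ and $s:=|x-x'|$, the kernel of $(H_0-z^2)^{-1}$ is $\frac\I4(\frac k{2\pi s})^{d/2-1}H^{(1)}_{d/2-1}(ks)$. It extends holomorphically to $\re z>\mu_L^{1/2}$. For $x\notin\supp V_L$ we may therefore use the contour $\Gamma(\eps L,2C_1/L)$ in \eqref{eq:outgoing}, with $\eps$ small. On it $\|(z-\Lambda)^{-1}\|\le CL$ by Lemmas \ref{lem:strip} and \ref{lem:growth}, and $cL\le\re k\le CL$, $|\im k|\le C/L$.

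Let $t=-TL$ and let $x,x'$ be as in \eqref{eq:incoming}, so that $L\le s\le CL$. By Hankel's expansion \cite[\S10.17]{DLMF}, the kernel equals $\e^{\I s\re k}$ times a function whose $x$-derivatives of every order are uniformly bounded. By Step 1, $\phi(t)$ is $\e^{\I\xi_t\cdot x}$ times a function of $x-x_t$ whose Schwartz seminorms are all $O(L)$. So it can be cut off smoothly to $|x-x_t|\le L$ with an error $O(L^{-N})$.

In the $x$-integral of the kernel against $\overline{\phi(t)}$, the phase is $s\re k-\xi_t\cdot x$. Its derivative in the direction $\nu$ is at most $-\varrho\le-cL$ by \eqref{eq:incoming}, and its higher derivatives are bounded. Repeated integration by parts shows that this integral is $O(L^{-N})$, uniformly in $x'$ and $z$. All other factors in \eqref{eq:outgoing} are polynomially bounded in $L$, see \eqref{eq:contour}. Outside $\supp V_L$ the second entry of $\psi$ equals $\pi_1\Lambda\psi$, so the same argument applies to it.
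\end{proof}

\subsection{Identification of the limit}\label{sec:K}

\begin{prop}\label{prop:K}
$\tau^{-1}K\tau\to K_y(D)$ in the weak operator topology.
\end{prop}
\begin{proof}
Let $\chi\in L^2$ and $\psi_L:=U^{-1}(K\tau\chi,P\tau\chi)\in\cU$. This family is bounded. Consider any sequence $L\to\infty$ along which $\tau^{-1}\psi_L$ converges weakly in $\cK^0$, say to $\psi$. By Lemma \ref{lem:complete}, $U_y(D)\psi=(\chi',\chi)$, where $\chi'$ is the weak limit of $\tau^{-1}K\tau\chi$. We must show that $\chi'=K_y(D)\chi$.

Let $\psi(t)$ be the solution in the constant field with $\psi(0)=\psi$. For fixed $t$, the vectors $\e^{\I tE}\tau^{-1}\e^{-\I t\Lambda}\psi_L$ converge weakly to $\psi(t)$. To see this, pair them under $q$ with a solution in the constant field whose Fourier transform lies in $C_c^\infty$. The time derivative of the pairing tends to zero locally uniformly, because $\mu_L\to\mu$ and because $V_L(Ly+x)-E-F\cdot x$ and its gradient are $O(\langle x\rangle^2/L)$.

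For fixed $t\le-1$ we have $x_t-Ly\to tF/|F|$, $\xi_t\to-tF$ and $\nabla^2V_L\to0$. Hence, up to a factor of modulus one, $\tau^{-1}\phi(t)$ converges in $\cS$ to the packet $\phi_\infty(t)$ given by the same formulas for the potential $F\cdot x$. Lemma \ref{lem:beam} yields
\begin{equation}\label{eq:limitpairing}
|q(\phi_\infty(t),\psi(t))|\le C|t|^{-\frac12},\qquad t\le-1 .
\end{equation}
In the constant field $W=W_2=0$, so \eqref{eq:transport} is solved by a Fourier multiplier of modulus one. Consequently,
\[
\widehat\phi_\infty(t,\xi-tF)=\widehat a_0(\xi)\,\mathbf v(t,\xi),\qquad\mathbf v(t,\xi)=\e^{\I\Theta(t,\xi)}\big(\varrho^{-\frac12},\ \varrho^{\frac12}+O(|t|^{-\frac12})\big),
\]
where $\varrho=|tF|$, $\Theta$ is real, $\mathbf v$ is independent of $a_0$, and the error is locally uniform in $\xi$. Put $j(t,\xi):=\mathbf v(t,\xi)^*\sigma_1\widehat\psi(t,\xi-tF)$, so that $q(\phi_\infty(t),\psi(t))=\int\overline{\widehat a_0}\,j(t,\cdot)\,d\xi$.

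The calculation leading to \eqref{eq:residual} also applies to $\phi_\infty$, and $\psi(t)$ is bounded in $\cK^0$. By the Cauchy-Schwarz inequality, $\|\widehat a_0\,\partial_tj\|_{L^1}\le C|t|^{-3/2}$. So $j(t,\cdot)$ has a limit in $L^1_{\rm loc}$ as $t\to-\infty$. This limit is zero by \eqref{eq:limitpairing}, since $\widehat a_0\in C_c^\infty$ is arbitrary.

On the other hand, $U_y(\xi-tF)\mathbf v=\sqrt2\,\e^{\I\Theta}(1,0)+o(1)$. Thus $|j(t,\xi)|=\sqrt2\,|n_+(t)|+o(1)$, with $n$ as in \eqref{eq:n}. We conclude that $\lim_{t\to-\infty}|n_+(t)|=0$ for almost every $\xi$. By the definition of $K_y$, this means $\widehat{\chi'}=K_y\widehat\chi$.
\end{proof}

\subsection{Convergence of the trace}

\begin{prop}\label{prop:window}
$\lim_{L\to\infty}\Sigma_L(I)=\int_{V^{-1}(I)}w_\mu(|\nabla V(y)|)\,dy$.
\end{prop}
\begin{proof}
Let $\zeta$ be a real cutoff as in Lemma \ref{lem:loc}. The rank of $K$ is $O(L^{2d})$, so that lemma gives $\tr((1-\zeta_L)bK)=O(L^{d-2}\log L)$. Fix $\chi\in C_c^\infty(\R^d)$ with $\|\chi\|=1$ and let $\chi_\xi(x):=\e^{\I\xi\cdot x}\chi(x)$. By \eqref{eq:trace} and the coherent state formula for the trace,
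\[
\Sigma_L(I)=\frac2{(2\pi)^d}\im\iint\big\langle b^*\zeta_L\tau_{Ly}\chi_\xi,\ K\tau_{Ly}\chi_\xi\big\rangle\,d\xi\,dy+o(1).
\]
The integrand is bounded by $C\langle\xi\rangle^{-d-2}$ and vanishes for $y$ outside a fixed compact set.

If $V(y)\notin I$, the integrand tends to zero by Lemma \ref{lem:loc}, applied with a cutoff vanishing near $y$. The set $V^{-1}(\partial I)$ is a null set, and almost every point of $V^{-1}(I)$ is escaping. So by Proposition \ref{prop:K} and fact (v), the integrand tends to $\langle\chi_\xi,(b_yK_y)(D)\chi_\xi\rangle$ for almost every $y\in V^{-1}(I)$. The $\xi$-integral of this limit is $\int b_yK_y\,d\xi$. Dominated convergence and Lemma \ref{lem:const} complete the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem {\rm\ref{th:S}}]
Hypothesis \ref{hyp:2} is invariant under $V\mapsto-V$, and $\HH_{-V}=-\sigma_3\HH_V\sigma_3$. Moreover, $0$ is a critical value of $V$. Therefore Proposition \ref{prop:window} holds for every compact interval without critical values.

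The measures $\Sigma_L$ are supported in $[\min V,\max V]$. By Sard's theorem the critical values form a compact null set. Given $\eps>0$, we can thus cover $[\min V,\max V]$ by a closed set $J$ of measure at most $\eps$ and finitely many disjoint compact intervals of length at most $\eps$ without critical values. Apply Proposition \ref{prop:window} to the intervals and Lemma \ref{lem:rest} to $J$.

By the coarea formula, the image of the measure $|\nabla V|^{(d+1)/2}dy$ under $V$ is absolutely continuous. Also $w_\mu(F)\le CF^{(d+1)/2}$. So the contribution of $J$ to both sides tends to zero with $\eps$. The theorem follows from the uniform continuity of $\varphi$ on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:LT}}]
\underline{Step 1: Sufficiency.}
Let $1\le\gamma\le2p-d$, and suppose first that $0\neq V\in C_b^\infty$. Equip $\cU(\R)$ with the scalar product from Proposition \ref{prop:G}. In an orthonormal basis in which $\Lambda$ is triangular, the diagonal entries of $\im\Lambda$ are the numbers $\im\lambda_j>0$. By convexity, $\sum_j|\im\lambda_j|^\gamma\le2\tr|\im\Lambda|^\gamma$. Now \eqref{eq:LT} follows from \eqref{eq:G1} and Lemma \ref{lem:R} (i).

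A general $V$ is uniformly locally square integrable, so its mollifications $V_n$ lie in $C_b^\infty$, and $\|\nabla V_n\|_{L^p}\le\|\nabla V\|_{L^p}$. The operator $V_n\omega^{-1}$ is an average of conjugates of the compact operator $V\omega^{-1}$ by small translations. Hence it is compact and converges to $V\omega^{-1}$ in norm. It follows that $\HH_{V_n}\to\HH_V$ in norm from $\cK^{1/2}$ to $\cK^{-1/2}$. So the Riesz projections for small circles about the $\lambda_j(V,m)$ converge in norm, and \eqref{eq:LT} passes to the limit.

\underline{Step 2: Necessity.}
Let $0\ne V\in C_c^\infty$ be radial and non-increasing. It satisfies Hypothesis \ref{hyp:2} by Section \ref{sec:star}. Choose a compact interval $I\subset(0,\max V)$ of positive length without critical values, and let $m^2=g$. By Lemma \ref{lem:growth}, the eigenvalues $\lambda_j=L\lambda_j'$ with real part in $gI$ satisfy $|\im\lambda_j|\le C_1$. For $\gamma<1$, Proposition \ref{prop:window} therefore gives $\sum_j|\im\lambda_j|^\gamma\ge cg^{(d+1)/2}$. The right-hand side of \eqref{eq:LT} is only $Cg^{(d+\gamma)/2}$, so $\gamma\ge1$ is necessary.

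Theorem \ref{th:S} with $\mu=0$ applies to every choice of masses $m(g)\in(0,1]$. So there is a $g$ such that $\sum_j|\im\lambda_j(gV,m)|\ge1$ for all $m\in(0,1]$. By \eqref{eq:kappa} the number of terms is bounded independently of $m$. Hence the left-hand side of \eqref{eq:LT} stays away from zero as $m\to0$, which forces $2p\ge d+\gamma$.
\end{proof}

\section{Examples and the Schiff-Snyder-Weinberg Effect}\label{sec:ex}

\subsection{Star-shaped wells}\label{sec:star}

Let $V\in C_c^\infty(\R^d)$ be real and suppose that $x\cdot\nabla V(x)$ does not change sign. We show that every $y$ with $\nabla V(y)\ne0$ is escaping. After replacing $V$ by $-V$ if necessary, we have $x\cdot\nabla V\le0$. Then $V\ge0$, and so $V(y)>0$.

For a continuous curve $X$ near $y$ put $\Xi(s):=-\int_0^s\nabla V(X)$. As $\Xi(s)/s$ stays close to $-\nabla V(y)$, the map $X\mapsto y+\int_0^s\Xi/|\Xi|$ is a contraction on a short time interval. Its fixed point is a local solution of \eqref{eq:orbit}. Along the maximal solution,
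\[
|\Xi|=V(y)-V(X)\le V(y),\qquad\frac d{ds}(X\cdot\Xi)=|\Xi|-X\cdot\nabla V(X)>0 .
\]
So $X\cdot\Xi\ge c>0$ after any fixed positive time. Since $|X(s)|\le|y|+s$, the momentum cannot reach zero in finite time, and the solution is global. Finally, $\frac d{ds}|X|^2=2X\cdot\Xi/|\Xi|\ge2c/V(y)$, so $|X(s)|\to\infty$.

\subsection{Potentials in $W^{1,p}$}

The algorithm in \cite{RT} applies to real potentials with $\|V\|_{W^{1,p}}\le M$ for some $p>d$ and $|V(x)|\le M\langle x\rangle^{-1}$. These satisfy Hypothesis \ref{hyp:1}, and $2p\ge d+1$. On this whole class Theorem \ref{th:LT} gives
\[
\sum_j|\im\lambda_j|\le C\,m^{d+1-2p}M^p .
\]
In particular, at most $Cm^{d+1-2p}M^p/\eps$ eigenvalues lie at distance greater than $\eps$ from the real axis.

\subsection{Sauter, cusp and square wells}

For $d=1$, the mollification argument in Section \ref{sec:proofs} extends \eqref{eq:LT1} to potentials of bounded variation which vanish at infinity. Thus every single well of depth $v_0$ satisfies $\sum_j|\im\lambda_j|\le Cv_0$, whatever its width and shape. This covers the three families of potentials computed in \cite[Sect.~7]{RT}.

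For the Sauter well of depth $3.7$, width $3.2$ and edge parameter $0.3$ with $m=1$, the six eigenvalues in \cite[Table~1]{RT} give $\sum_j|\im\lambda_j|\approx0.52$, while $\int w_1(|V'|)\,dx\approx0.40$. This comparison is only an illustration, since that potential is neither compactly supported nor slowly varying.

\end{document}
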